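\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Counting Fatou components]{Counting Fatou components of semi-hyperbolic rational maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos proved that if a semi-hyperbolic rational map has a connected Julia set and infinitely many Fatou components, then the number of components of diameter at least $1/x$ is comparable to $x^s$, where $s$ is the Hausdorff dimension of the Julia set. We give a short proof of this theorem. Apart from textbook facts, it uses only Ma\~n\'e's theorem on preimages of small disks. It needs no modulus estimates, conformal measures or John domains.
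\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Ntalampekos \cite{Nt}, according to which the Hausdorff dimension of a semi-hyperbolic Julia set determines how many Fatou components there are of each size. We begin with the definitions.

Let $f:\widehat\C\to\widehat\C$ be a rational map of degree at least $2$, with Julia set $\J$ and Fatou set $\F$. The map is called \textit{semi-hyperbolic} if none of its cycles is parabolic and no critical point in $\J$ is an accumulation point of its own orbit. The \textit{curvature distribution function} and the \textit{exponent} of the family of Fatou components $U$ are
\begin{align*}
N(x)=\#\{U:\diam\partial U\geq 1/x\},\qquad
E=\inf\Bigl\{t\in\R:\sum_U(\diam\partial U)^t<\infty\Bigr\},
\end{align*}
where diameters are spherical. The notation $a\lesssim b$ means that $a\leq Cb$ for a constant $C$ depending only on $f$, and $a\simeq b$ means that $a\lesssim b\lesssim a$.

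\begin{theorem}[{\cite[Theorem 1.1]{Nt}}]\label{Theorem - Main}
Suppose that $f$ is semi-hyperbolic, that $\J$ is connected, and that $\F$ has infinitely many components. If $s=\dim_H\J$, then
\begin{align*}
0<\liminf_{x\to\infty}\frac{N(x)}{x^s}\leq\limsup_{x\to\infty}\frac{N(x)}{x^s}<\infty.
\end{align*}
\end{theorem}

The dimension can therefore be read off from the diameters in two ways.

\begin{corollary}[{\cite[Corollary 1.2]{Nt}}]\label{Corollary}
For $f$ as in Theorem \ref{Theorem - Main},
\begin{align*}
\lim_{x\to\infty}\frac{\log N(x)}{\log x}=E=\dim_H\J.
\end{align*}
\end{corollary}

Results of this kind originate with Apollonian circle packings. For these, Boyd \cite{Bo1,Bo2} proved the analogue of Corollary \ref{Corollary}, and Kontorovich and Oh \cite{KO} showed that $N(x)/x^s$ has a positive finite limit. Merenkov and Sabitova \cite{MS} obtained Corollary \ref{Corollary} for hyperbolic maps whose Julia set is a Sierpi\'nski carpet. Pollicott and Urba\'nski \cite{PU} later proved exact asymptotic counting formulas for many conformal systems, including expanding and parabolic rational maps. These maps have no critical points in the Julia set.

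The proof in \cite{Nt} follows \cite{MS} in comparing $N$ with the covering numbers of $\J$. It builds a \textit{conformal elevator}, which magnifies small disks by iterates of $f$, out of the modulus inequalities of Gr\"otzsch and Poletski\u{\i}. It then invokes five further results:
\begin{enumerate}
\item the positivity and finiteness of the $s$-dimensional Hausdorff measure of $\J$ (\cite{SU}; see also \cite{Ur});
\item a theorem of Falconer on quasi-self-similar sets \cite{Fal};
\item the local connectivity of $\J$ \cite{Yin,Mih};
\item the uniform John property of the Fatou components \cite{Mih};
\item a counting lemma for homogeneous sets \cite{MS}.
\end{enumerate}
We keep the comparison with covering numbers and the idea of the elevator, but we invoke none of these results.

In Section \ref{Section - Elevator} we obtain an elevator from the compactness of a family of Blaschke products. It comes with one extra property: the magnifying map expands uniformly on boundedly many pieces, which cover all but a set of small Hausdorff content. In Section \ref{Section - Dimension} this property lets us estimate the covering numbers directly from the definition of Hausdorff dimension, in spite of the critical points. In Section \ref{Section - Fatou} we show by lifting paths that only finitely many Fatou components are large, and we count the others one dyadic scale at a time. No information about their shape is required.

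Several of the ideas have earlier sources. Self-similarity of semi-hyperbolic Julia sets goes back to Carleson, Jones and Yoccoz \cite{CJY}. Its expression through normal families of rescaled iterates is found in the work of Lyubich and Minsky \cite{LM} and of Ha\"issinsky and Pilgrim \cite[Section 4.2]{HP}. The arguments of Section \ref{Section - Dimension} are versions of those of McLaughlin \cite{McL} and Falconer \cite{Fal}, with the lower bound modified to allow an exceptional set. Lifting paths to control Fatou components is a standard method, used for example in \cite{Mih}.

\section{Conformal elevator from a compact family}\label{Section - Elevator}

The goal of this section is Lemma \ref{Lemma - Elevator}. From now on $f$ satisfies the hypotheses of Theorem \ref{Theorem - Main}. We use the following textbook facts. The sets $\J$ and $\F$ are completely invariant, and $f$ maps each Fatou component onto a Fatou component. The Fatou components are simply connected, because $\J$ is connected. Finally, by \cite[Corollary 14.2]{Mil},
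\begin{align}\label{Onto}
\text{if an open set $O$ meets $\J$, then $f^m(O\cap\J)=\J$ for all large $m$.}
\end{align}

Semi-hyperbolicity enters only through the next theorem. It is stated in \cite{Ma} for a neighborhood of a single point of $\J$, and the uniform version follows from the compactness of $\J$.

\begin{theorem}[Ma\~n\'e {\cite[Theorem II]{Ma}}]\label{Theorem - Mane}
For each $\eta>0$ there exist $\varepsilon_0\in(0,1)$, $D\in\N$, and numbers $\omega_n\in(0,\eta]$ with $\omega_n\to0$, such that the following holds. If $x\in\J$, $n\geq0$, and $W$ is a component of $f^{-n}(B(x,\varepsilon_0))$, then $\diam W\leq\omega_n$ and the map $f^n:W\to B(x,\varepsilon_0)$ has degree at most $D$.
\end{theorem}

After conjugating by a rotation we have $\infty\in\F$. The spherical and Euclidean metrics are then comparable near $\J$. Consequently Theorem \ref{Theorem - Mane} is valid in either metric, and it suffices to prove Theorem \ref{Theorem - Main} with Euclidean diameters. We work with the Euclidean metric everywhere except in Lemma \ref{Lemma - Finite}. We write $\D$ for the open unit disk.

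Fix $\eta$ smaller than the distance between any two finite critical values of $f$. Then every $W$ in Theorem \ref{Theorem - Mane} is simply connected. This is a well-known induction on $n$ (compare \cite[Lemma 12.7]{BHM}): $f(W)$ is simply connected and contains at most one critical value, so $W$ is simply connected by the Riemann--Hurwitz formula.

\begin{lemma}\label{Lemma - Elevator}
There exist $r_0>0$ and $C\geq1$ such that for each closed disk $B=\br B(p,r)$ with $p\in\J$ and $0<r\leq r_0$, some iterate $g=f^n$ has the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item On $B$ the map $g$ is at most $D$-to-one and $(C/r)$-Lipschitz.
\item The component of $g^{-1}(B(g(p),1/C))$ that contains $p$ lies in $B$. In particular, $g(B)\supset B(g(p),1/C)$.
\item $B$ is a union of finitely many sets $A$, each labeled good or bad. There are at most $C$ good sets, and on each of them
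\begin{align*}
|z-w|\leq Cr\,|g(z)-g(w)|.
\end{align*}
The bad sets satisfy $\sum_{A\text{ bad}}(\diam A/r)^{1/2}\leq1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose $n$. Let $W_n$ be the component of $f^{-n}(B(f^n(p),\varepsilon_0))$ that contains $p$. Let $\psi_n:\D\to W_n$ be a Riemann map with $\psi_n(0)=p$, and set $\rho_n=|\psi_n'(0)|$. Then $\rho_0=\varepsilon_0$ and $\rho_n\leq\omega_n\to0$. The map
\begin{align*}
P_n=\varepsilon_0^{-1}\bigl(f^n\circ\psi_n-f^n(p)\bigr):\D\to\D
\end{align*}
is proper, so it is a Blaschke product. It fixes $0$ and has degree at most $D$.

Fix $L\geq1$ such that $f(B(x,\varepsilon_0/L))\subset B(f(x),\varepsilon_0)$ for all $x\in\J$. By the Schwarz lemma for $P_n$, the iterate $f^n$ maps $\psi_n(B(0,1/L))$ into $B(f^n(p),\varepsilon_0/L)$. Hence $\psi_n(B(0,1/L))\subset W_{n+1}$. Another application of the Schwarz lemma gives $\rho_n\leq L\rho_{n+1}$.

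Put $r_0=\varepsilon_0/8$. Given $r\leq r_0$, let $n$ be the largest integer with $\rho_n\geq8r$, and let $g=f^n$. Then $\rho_n<8Lr$, and $B(p,2r)\subset W_n$ by Koebe's one-quarter theorem. In particular, $g$ is at most $D$-to-one on $B$. For $|z|<2$ define
\begin{align*}
G(z)=\varepsilon_0^{-1}\bigl(g(p+rz)-g(p)\bigr)=P_n\bigl(\psi_n^{-1}(p+rz)\bigr).
\end{align*}
Since $|G|<1$, Cauchy's estimate gives $|G'|\leq1$ on $\br\D$. This proves (a).

The map $G$ belongs to the family $\mathcal G$ of all compositions $P\circ\phi$, where $\phi:B(0,2)\to\D$ is holomorphic with $\phi(0)=0$ and $|\phi'(0)|\geq1/(8L)$, and
\begin{align*}
P(z)=\lambda z\prod_{j=1}^{D-1}\frac{a_j-z}{1-\br{a_j}z},\qquad|\lambda|=1,\quad|a_j|\leq1.
\end{align*}
(A factor with $|a_j|=1$ is constant, so lower degrees are included.) Both $P$ and $\phi$ are non-constant, and both range over families that are compact under locally uniform convergence. Thus $\mathcal G$ is compact and contains no constant map. We claim that there is $C_0\geq1$ such that every $G\in\mathcal G$ satisfies:
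\begin{enumerate}
\item[(b$'$)] $|G|\geq1/C_0$ on some circle $|z|=\tau$ with $0<\tau<1$.
\item[(c$'$)] $\br\D$ is covered by at most $C_0$ disks on each of which $|z-w|\leq C_0|G(z)-G(w)|$, together with finitely many disks $\Delta$ with $\sum(\diam\Delta)^{1/2}\leq1/4$.
\end{enumerate}
Rescaling then gives (b) and (c) with $C=C_0/\varepsilon_0$.

By compactness, it is enough to find a constant that works for all $G$ near a given $G_0\in\mathcal G$. For (b$'$), take a circle on which $G_0$ has no zeros. For (c$'$), cover the finitely many critical points of $G_0$ in $\br\D$ by open disks $\Delta$ with $\sum(\diam\Delta)^{1/2}\leq1/4$. The rest of $\br\D$ is compact. Cover it by finitely many disks $B(a,\sigma)$ with $a\in\br\D$ and $\sigma<1$, such that $|G_0'-G_0'(a)|<|G_0'(a)|/2$ on $\br B(a,\sigma)$. For all $G$ near $G_0$ we still have $|G'-G_0'(a)|<|G_0'(a)|/2$ on each of these disks. Integration along segments then gives $|G(z)-G(w)|\geq|G_0'(a)|\,|z-w|/2$ for $z,w\in B(a,\sigma)$.
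\end{proof}

The constants $r_0$, $C$ and $D$ are fixed for the rest of the paper.

\section{Hausdorff dimension and covering numbers}\label{Section - Dimension}

Let $\nu(\varepsilon)$ be the largest number of points of $\J$ with mutual distances at least $\varepsilon$. The open disks of radius $\varepsilon$ about such a maximal set of points cover $\J$. The closed disks of radius $\varepsilon/3$ about them are at distance at least $\varepsilon/3$ from one another. Note that $s=\dim_H\J\geq1$, since $\J$ is connected and is not a point.

\begin{theorem}\label{Theorem - Covering}
For all small $\varepsilon>0$ we have $\nu(\varepsilon)\simeq\varepsilon^{-s}$.
\end{theorem}

\begin{proof}
All covers in this proof are finite and consist of subsets of $\J$. The \textit{$t$-sum} of a family $\mathcal X$ of sets is $\sum_{X\in\mathcal X}(\diam X)^t$.

\smallskip
\textit{Lower bound.} Fix $t\in[1/2,s)$. Let $H$ be the infimum of the $t$-sums of covers of $\J$ by sets of diameter at most $r_0$. Then $H<\infty$, and $H>0$ because $t<s$.

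Let $X$ be a member of such a cover with $r=\diam X>0$. Pick $p\in X$ and apply Lemma \ref{Lemma - Elevator} to $\br B(p,r)\supset X$. Cover $\J$ by $\nu(\varepsilon)$ disks $\Delta_i$ of radius $\varepsilon$. Since $g(X)\subset\J$, the set $X$ is the union of the sets
\begin{align*}
X\cap A\quad(A\text{ bad}),\qquad X\cap A\cap g^{-1}(\Delta_i)\quad(A\text{ good}).
\end{align*}
By (c), and since $t\geq1/2$, the sets of the first kind have $t$-sum at most $r^t/4$. There are at most $C\nu(\varepsilon)$ sets of the second kind, each of diameter at most $2Cr\varepsilon$. Subdividing every $X$ in this way and taking the infimum over covers, we get
\begin{align*}
H\leq\Bigl(\frac14+C\nu(\varepsilon)(2C\varepsilon)^t\Bigr)H.
\end{align*}
Hence $C\nu(\varepsilon)(2C\varepsilon)^t\geq3/4$. Letting $t\to s$ gives $\nu(\varepsilon)\gtrsim\varepsilon^{-s}$.

\smallskip
\textit{Upper bound.} By \eqref{Onto} and compactness, there is $m$ such that $f^m$ maps $\J\cap B(x,1/C)$ onto $\J$ for every $x\in\J$. Also, $f^m$ is Lipschitz on $\J$. Let $\varepsilon$ be so small that $r=\varepsilon/3\leq r_0$ and $\nu=\nu(\varepsilon)\geq2$. Take closed disks $B_1,\dots,B_\nu$ of radius $r$, centered in $\J$, with mutual distances at least $r$. Compose the maps of Lemma \ref{Lemma - Elevator} with $f^m$. By (a) and (b), this yields $(C_1/r)$-Lipschitz surjections $\Phi_i:\J\cap B_i\to\J$, where $C_1$ depends only on $f$.

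Fix $t>s$. The compact set $\J$ has covers with $t$-sum less than $r^t$. Among these choose one, $\mathcal X$, with the fewest members. Each member has diameter less than $r$, so the families $\mathcal X_i=\{X\in\mathcal X:X\cap B_i\neq\emptyset\}$ are pairwise disjoint. They are also non-empty. Thus $\{\Phi_i(X\cap B_i):X\in\mathcal X_i\}$ is a cover of $\J$ with fewer members than $\mathcal X$, and its $t$-sum must be at least $r^t$. It follows that
\begin{align*}
r^t\leq(C_1/r)^t\sum_{X\in\mathcal X_i}(\diam X)^t,\qquad i=1,\dots,\nu.
\end{align*}
Adding these inequalities gives $\nu r^t\leq(C_1/r)^tr^t$. Letting $t\to s$, we conclude that $\nu(\varepsilon)\leq(3C_1/\varepsilon)^s$.
\end{proof}

\section{Fatou components and their diameters}\label{Section - Fatou}

Before counting, we need to know that $N(x)$ is finite.

\begin{lemma}\label{Lemma - Finite}
For each $c>0$, only finitely many Fatou components have spherical diameter at least $c$.
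\end{lemma}

\begin{proof}
In this proof all distances are spherical, and $\varepsilon_0,\omega_n$ come from Theorem \ref{Theorem - Mane} in that metric. Write $d(z)=\dist(z,\J)$. Each set $W$ in that theorem meets $\J$, so
\begin{align}\label{Near}
d(f^n(z))<\varepsilon_0\quad\text{implies}\quad d(z)\leq\omega_n.
\end{align}
Hence every orbit in $\F$ eventually stays in $\{d\geq\varepsilon_0\}$. We can therefore choose $\delta\in(0,\varepsilon_0/2)$ such that $d>\delta$ on the orbits of all critical points in $\F$. Then no iterate of $f$ has a critical value in $\F\cap\{d\leq\delta\}$. Fix $k\geq1$ with $\omega_k<\delta/2$, and set
\begin{align*}
h=f^k,\qquad K=\{d\geq\delta\},\qquad K'=h^{-1}(K).
\end{align*}
By \eqref{Near} we have $K\subset K'$. Every $h$-orbit in $\F$ enters $K'$. The compact set $K'\subset\F$ meets only finitely many Fatou components, which we call \textit{principal}.

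Call a path in $\F$ \textit{$m$-short} if it is a concatenation of $m$ paths, possibly constant, of diameter at most $\delta$. By compactness there is $M$ such that any two points of $K'$ in the same component are joined by an $M$-short path. If an $m$-short path lies in $\{d\leq\delta\}$, then each of its pieces lies in a disk $B(x,\varepsilon_0)$ with $x\in\J$. Theorem \ref{Theorem - Mane} thus gives:
\begin{enumerate}
\item[($*$)] A lift under $h^n$ of an $m$-short path in $\{d\leq\delta\}$ is a concatenation of $m$ paths of diameter at most $\omega_{kn}$.
\end{enumerate}

We claim that each point $z$ of a principal component is joined to $K'$ by an $M$-short path. We use induction on the least $n\geq0$ with $h^n(z)\in K'$, the case $n=0$ being trivial. If $n\geq1$, then $h(z)\notin K$. The component of $h(z)$ meets $K$, so it is principal. By the induction hypothesis and the choice of $M$, a $2M$-short path joins $h(z)$ to $K$. Stop this path when it first meets $K$, so that it lies in $\{d\leq\delta\}$, and lift it under $h$ starting from $z$. The lift ends in $K'$. By ($*$) it consists of $2M$ pieces of diameter less than $\delta/2$. Merging them in pairs shows that it is $M$-short, which proves the claim. Consequently, any two points of a principal component are joined by a $3M$-short path.

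Now let $U$ be a non-principal component, and let $n\geq1$ be least such that $V=h^n(U)$ is principal. Since $h^{n-1}(U)$ misses $K'$, the component $V$ misses $K$. So $h^n:U\to V$ is an unbranched covering of a simply connected domain, and hence a homeomorphism. Lifting $3M$-short paths from $V$ and using ($*$), we obtain $\diam U\leq3M\omega_{kn}$. Each value of $n$ occurs for only finitely many $U$, and $\omega_{kn}\to0$. The lemma follows.
\end{proof}

We return to the Euclidean metric. All Fatou components but one lie in the convex hull of $\J$ and satisfy $\diam\partial U=\diam U$. So Lemma \ref{Lemma - Finite} also holds for Euclidean diameters, and $N(x)$ differs by at most $1$ from the number of components with $\diam U\geq1/x$.

\begin{proof}[Proof of Theorem \ref{Theorem - Main}]
\textit{Lower bound.} Every disk $B(y,\rho)$ with $y\in\J$ contains a Fatou component. Indeed, by \eqref{Onto} some iterate maps $B(y,\rho/2)$ onto a neighborhood of $\J$, and this neighborhood meets all of the infinitely many components. So $B(y,\rho/2)$ meets infinitely many components, and by Lemma \ref{Lemma - Finite} one of them lies in $B(y,\rho)$. Apply this to finitely many disks of radius $1/(2C)$ that are centered in $\J$ and cover it. We obtain $c>0$ such that every disk $B(y,1/C)$ with $y\in\J$ contains a component of diameter at least $c$.

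Let $B=\br B(p,r)$ and $g$ be as in Lemma \ref{Lemma - Elevator}, and choose a component $V\subset B(g(p),1/C)$ with $\diam V\geq c$. By (b), there is a Fatou component $U\subset B$ with $g(U)=V$. By (a), $\diam U\geq cr/C$. There are $\nu(3r)$ disjoint disks $B$ of this kind, so Theorem \ref{Theorem - Covering} gives
\begin{align*}
N\bigl(C/(cr)\bigr)\geq\nu(3r)\gtrsim r^{-s}
\end{align*}
for all small $r$. That is, $N(x)\gtrsim x^s$ for all large $x$.

\smallskip
\textit{Upper bound.} For small $r$, let $\mathcal U(r)$ be the set of components $U$ with $r/4\leq\diam U<r/2$. Cover $\J$ by $\nu(r/2)$ disks $B(p,r/2)$ with $p\in\J$. Each $U\in\mathcal U(r)$ has a boundary point in one of them, and so lies in the corresponding disk $B=\br B(p,r)$.

Fix such a disk $B$, apply Lemma \ref{Lemma - Elevator} to it, and let $U\in\mathcal U(r)$ be contained in $B$. The diameter of a connected set is at most the sum of the diameters in any finite cover of it, as one sees by projecting to lines. The diameters of the bad sets in (c) add up to at most $r/16$. Therefore
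\begin{align*}
\frac r4\leq\diam U\leq\sum_A\diam(U\cap A)\leq\frac r{16}+C^2r\diam g(U).
\end{align*}
Thus $g(U)$ is a Fatou component of diameter at least $1/(8C^2)$. By Lemma \ref{Lemma - Finite}, the number $N_0$ of such components is finite. By (a), each of them is the image under $g$ of at most $D$ components contained in $B$. Theorem \ref{Theorem - Covering} now gives
\begin{align*}
\#\mathcal U(r)\leq DN_0\,\nu(r/2)\lesssim r^{-s}.
\end{align*}
We sum this over the small radii $r=2^{-j}\geq1/x$, and use Lemma \ref{Lemma - Finite} for the larger components. Since $s>0$, for large $x$ we obtain
\[
N(x)\lesssim1+\sum_{1\leq2^j\leq x}2^{js}\lesssim x^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary}]
The limit equals $s$ by Theorem \ref{Theorem - Main}. For $t>0$, Tonelli's theorem gives
\begin{align*}
\sum_U(\diam\partial U)^t=t\int_0^\infty N(x)\,x^{-t-1}\,dx.
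\end{align*}
The function $N$ is finite and non-decreasing, vanishes near $0$, and is comparable to $x^s$ for large $x$. So the integral is finite exactly when $t>s$. For $t\leq0$ the series diverges. Hence $E=s$.
\end{proof}

\end{document}
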